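# The multi-block entanglement entropy of free fermion systems to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement entropy of a ring of free fermions is determined by the set $A$ of sites in the subsystem and the set $K$ of occupied modes. Carrasco, Finkel, González-López and Tempesta conjectured its asymptotic form when both sets have several blocks. In this work we prove their formula for every Rényi parameter $\alpha>0$ and any numbers of blocks, with the error $O(N^{-\min(2,2/\alpha)})$ suggested by their data for a ring of $N$ sites. We also extend it to an explicit expansion valid to all orders, on both the finite and the infinite chain. For $\alpha>1$ the first correction is a closed oscillating sum over rectangles in phase space. Finally, we show that equal and equally spaced blocks uniquely maximize the asymptotic entropy.

## Introduction

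The entanglement entropy of a critical chain grows logarithmically with the size of the subsystem, and for a subsystem with several blocks its constant term measures the correlations between them. For free fermions the entropy is a function of the correlation matrix [1]. When the subsystem is a single block this matrix is Toeplitz, and the Fisher–Hartwig formula applies [2]. For several blocks, the continuum Dirac field was solved in Ref. [3], and its mutual information was computed rigorously in Ref. [4]. A lattice formula was conjectured for the infinite chain in Ref. [5]. Carrasco *et al.* [6] then used the duality between sites and modes (see also Ref. [7]) to conjecture a formula for a finite ring with several blocks in both spaces. They left open its proof and the analysis of its error. They also conjectured that symmetric configurations maximize it, which they proved for two blocks.

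To our knowledge these problems have remained open. The logarithmic term is known rigorously for the Fermi gas [8]. Riemann–Hilbert methods have been applied to two blocks separated by one site [9] and to two distant blocks [10]. Corrections for a single block have been derived from generalized Fisher–Hartwig expansions [11, 12]. Recently, Tierz [13] obtained with error bounds the $2k_F$ component of the entropy of one block at the end of an open chain.

In this work we settle the three problems and determine all the corrections. We compare the ring with two solvable systems, a continuum field on the ring and a lattice with a single entangling point, which are exchanged by the Fourier transform. The comparison follows the spirit of Basor's localization theorem [14] and of the $T$-operator formula for Casimir energies [15]. Up to any given power of the size, it reduces the problem to two explicit finite determinants.

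## Results and methods

### Preliminaries and notation

Let $P$ and $Q$ be the projections of $\mathbb C^N$ onto the sites in $A$ and the modes in $K$. If $\lambda_j$ are the eigenvalues of $PQP$, the fermionic Rényi entropy is [1]
$$S_\alpha(A;K)=\frac1{1-\alpha}\sum_j\log\bigl(\lambda_j^\alpha+(1-\lambda_j)^\alpha\bigr).$$
Throughout, the case $\alpha=1$ is understood as a limit.

Suppose that $A$ has $r$ blocks and $K$ has $s$ blocks. We place the sites at half-integers, so that $A$ has integer endpoints $x_a$ ($1\le a\le 2r$). A block of modes $\{k,\dots,k'\}$ has the Fermi points $2\pi(k-\frac12)/N$ and $2\pi(k'+\frac12)/N$, which we label $p_b$ ($1\le b\le 2s$). We identify $A$ and $K$ with the corresponding unions of arcs. The signs $\epsilon_a,\hat\epsilon_b$ are $+1$ at left ends and $-1$ at right ends. We fix $r$, $s$ and $\delta>0$, and assume:

**(H)** The distances along the ring between distinct $x_a$ lie in $[\delta L,L]$. The distances modulo $2\pi$ between distinct $p_b$ are at least $\delta$.

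All estimates refer to $L\to\infty$ and are uniform under (H). The regime of Ref. [6] is $L=N$.

Let $D(x)=\frac N\pi\sin\frac{\pi x}N$ and
$$\Phi_a(\xi)=\frac1{|\xi|}\prod_{a'}|D(x_a-x_{a'}+\xi)|^{\epsilon_a\epsilon_{a'}},\qquad \ell_a=\frac1{\Phi_a(0)} .$$
The function $\Phi_a$ extends analytically and without zeros to $|\xi|<\delta L$, and $\ell_a$ is of order $L$. We define $\hat\Phi_b$ and $\hat\ell_b$ in the same way from $p_b$, $\hat\epsilon_b$ and $\hat D(p)=2\sin(p/2)$. The conjecture of Ref. [6] then reads
$$S_\alpha=b_\alpha\Omega+rs\,c_\alpha+o(1),\qquad \Omega=\frac s2\sum_a\log\ell_a+\frac r2\sum_b\log\hat\ell_b, \tag{1}$$
where $b_\alpha=(1+1/\alpha)/6$ and
$$c_\alpha=\frac1{1-\alpha}\int_0^\infty\Bigl(\frac\alpha{\sinh^2t}-\frac1{\sinh t\,\sinh(t/\alpha)}-\frac{1-\alpha^2}{6\alpha}e^{-2t}\Bigr)\frac{dt}t .$$

We shall work with $X=i[Q,P]$, whose nonzero eigenvalues are $\pm\sqrt{\lambda_j(1-\lambda_j)}$. Let $\sigma=1$ on $A$ and $\sigma=-1$ elsewhere. Summing a geometric series gives
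$$X(x,y)=\sum_b\hat\epsilon_b\,e^{ip_b(x-y)}H(x,y),\qquad H(x,y)=\frac{\sigma(x)-\sigma(y)}{4\pi D(x-y)} . \tag{2}$$
For $|\operatorname{Re}\beta|\le\theta<\frac12$ we set
$$\nu=2\sin\pi\beta,\qquad \Delta(\beta)=\det(1+\nu X)=\prod_j\bigl(1-\nu^2\lambda_j(1-\lambda_j)\bigr).$$
In this strip $|1+\nu x|\ge1-\sin\pi\theta$ for $x\in[-\frac12,\frac12]$. Hence $(1+\nu X)^{-1}$ is uniformly bounded, and the same holds for $i$ times the commutator of any two orthogonal projections.

Let $G_{\rm B}$ be the Barnes function and $\beta_j=\frac12-\frac{2j-1}{2\alpha}$. Define
$$\Lambda(\beta)=-4\beta^2\Omega+4rs\log\bigl[G_{\rm B}(1+\beta)G_{\rm B}(1-\beta)\bigr],$$
$$\mathcal L_\alpha[F]=\frac1{1-\alpha}\Biggl[\sum_{1\le j<(\alpha+1)/2}F(\beta_j)+\int_0^\infty\frac{\alpha\sin(\pi\alpha)\,F(i\kappa)\,d\kappa}{\cosh2\pi\alpha\kappa+\cos\pi\alpha}\Biggr].$$
The next lemma is a form of the known relation between entropy and counting statistics [16, 12].

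**Lemma 1.** *We have $S_\alpha=\mathcal L_\alpha[\log\Delta]$ and $\mathcal L_\alpha[\Lambda]=b_\alpha\Omega+rs\,c_\alpha$.*

*Proof.* Let $u=t/2\alpha$, and let $\alpha'\in(-1,1]$ be congruent to $\alpha$ modulo 2. By telescoping,
$$\sinh\alpha u=\sinh\alpha'u+2\sinh u\sum_j\cosh\beta_jt .$$
For $|\alpha'|<1$ the cosine transform of the weight in the integral is $\sinh\alpha'u/(2\sinh u)$, while for $\alpha'=1$ the weight vanishes. Therefore
$$\mathcal L_\alpha[2-2\cosh\beta t]=\frac1{1-\alpha}\Bigl(\alpha-\frac{\sinh(t/2)}{\sinh(t/2\alpha)}\Bigr). \tag{3}$$
For $\lambda=1/(1+e^{2\pi k})$, the Fourier transform of $(\log\cosh\pi k)''$ gives
$$\log\bigl(1-\nu^2\lambda(1-\lambda)\bigr)=\int_0^\infty\frac{2-2\cosh\beta t}{\sinh(t/2)}\,\frac{\cos kt}t\,dt,$$
$$\log\bigl(\lambda^\alpha+(1-\lambda)^\alpha\bigr)=\int_0^\infty\Bigl(\frac\alpha{\sinh(t/2)}-\frac1{\sinh(t/2\alpha)}\Bigr)\frac{\cos kt}t\,dt .$$
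Together with Eq. (3), this proves the first claim. The $t^2$ term of Eq. (3) gives $\mathcal L_\alpha[-4\beta^2]=b_\alpha$. The constant $c_\alpha$ follows from Eq. (3) and
$$\log\bigl[G_{\rm B}(1+\beta)G_{\rm B}(1-\beta)\bigr]=\int_0^\infty\Bigl(\beta^2e^{-t}+\frac{2-2\cosh\beta t}{4\sinh^2(t/2)}\Bigr)\frac{dt}t .\qquad\square$$

### The continuum resolvent

Consider antiperiodic functions on the continuous circle of length $N$, and let $\Pi_\pm$ be the projections onto positive and negative frequencies. The kernel $H$ in Eq. (2) is that of $i[\Pi_+,1_A]$. Its resolvent follows from the classical theory of singular integral equations [17], as in Ref. [3].

**Lemma 2.** *Let $\phi(x)=\prod_a|D(x-x_a)|^{-\epsilon_a\beta}$. The operator $\nu H(1+\nu H)^{-1}$ has the kernel*
$$\frac{\tan\pi\beta}{2\pi D(x-y)}\Bigl[\sigma(x)\frac{\phi(x)}{\phi(y)}-\sigma(y)\frac{\phi(y)}{\phi(x)}\Bigr]. \tag{4}$$
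*The same holds for the operator $H_0$ on the line given by $\sigma=\operatorname{sgn}x$ and $D(x)=x$, with $\phi=|x|^{-\beta}$.*

*Proof.* Let $J=\Pi_+-\Pi_-$, whose kernel is $i/\pi D(x-y)$. Put $\mathsf c=\cos\frac{\pi\beta}2$, $\mathsf s=\sin\frac{\pi\beta}2$ and $g=\mathsf c+i\mathsf s\sigma$. The functions $\phi g^{\pm1}$ extend analytically and without zeros to $\pm\operatorname{Im}x>0$. The operators $\phi^{\pm1}J\phi^{\mp1}$ are bounded, since $|\operatorname{Re}\beta|<\frac12$. Thus $\mathsf c-i\mathsf s\sigma J=g^{-1}\Pi_++g\Pi_-$ has the inverse
$$\phi(g\Pi_++g^{-1}\Pi_-)\phi^{-1}=\mathsf c+i\mathsf s\,\sigma\phi J\phi^{-1}.$$
Taking adjoints at $\bar\beta$ gives $(\mathsf c+i\mathsf sJ\sigma)^{-1}=\mathsf c-i\mathsf s\,\phi^{-1}J\phi\sigma$. Now $1+\nu H=(\mathsf c-i\mathsf s\sigma J)(\mathsf c+i\mathsf sJ\sigma)$ and $J\sigma=(\sigma J)^{-1}$, so partial fractions yield
$$\cos(\pi\beta)\,(1+\nu H)^{-1}=\mathsf c(\mathsf c-i\mathsf s\sigma J)^{-1}+\mathsf c(\mathsf c+i\mathsf sJ\sigma)^{-1}-1 .$$
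Substituting the two inverses we obtain Eq. (4). $\square$

We now take one component for each Fermi point, and set $\mathbf H=\bigoplus_b\hat\epsilon_bH$. We also attach to each endpoint a copy of the real line, with coordinate $\xi=x-x_a$. On these $2r$ lines we set $\mathbf H_0=\bigoplus_{a,b}\epsilon_a\hat\epsilon_bH_0$. Write $\mathbf R=\nu\mathbf H(1+\nu\mathbf H)^{-1}$, and define $\mathbf R_0$ likewise.

For an index $I=(a,b,m)$ let $\beta_{ab}=\epsilon_a\hat\epsilon_b\beta$ and $\tau_I=\tan(\pi\beta_{ab})/2\pi$. In component $b$ on line $a$ define
$$e_I^+(\xi)=\operatorname{sgn}(\xi)\,|\xi|^{-\beta_{ab}}\xi^m,\qquad e_I^-(\xi)=|\xi|^{\beta_{ab}}\xi^m .$$
We abbreviate these to $e_m^\pm$ when $a,b$ are clear. For $I'=(a',b',n)$ and $m,n\ge0$, let $W_{II'}$ be the Taylor coefficient
$$W_{II'}=\delta_{bb'}\,[\xi^m\eta^n]\left(\frac{\Phi_a(\xi)^{-\beta_{ab}}\,\Phi_{a'}(\eta)^{\beta_{a'b}}}{D(x_a-x_{a'}+\xi-\eta)}-\frac{\delta_{aa'}}{\xi-\eta}\right). \tag{5}$$
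By Lemma 2, when both arguments lie within $\delta L/8$ of endpoints we have
$$\mathbf R-\mathbf R_0=\sum_{I,I'}\tau_IW_{II'}\,\bigl(e_I^+\otimes e_{I'}^-+e_{I'}^-\otimes e_I^+\bigr). \tag{6}$$
Cauchy's estimate gives
$$|W_{II'}|\le Ce^{c|\beta|}L^{2\theta-1}(\delta L/4)^{-m-n}. \tag{7}$$
For bounded $m,n$, Eq. (5) shows more precisely that
$$W_{II'}=\ell_a^{\,\beta_{ab}}\,\ell_{a'}^{-\beta_{a'b}}\times\bigl(\text{polynomial in }\beta\text{ with coefficients }O(L^{-1-m-n})\bigr). \tag{8}$$

Exchanging sites and modes we obtain the dual matrix
$$\hat W_{II'}=\delta_{aa'}\,[\xi^m\eta^n]\left(\frac{\hat\Phi_b(\xi)^{-\beta_{ab}}\,\hat\Phi_{b'}(\eta)^{\beta_{ab'}}}{\hat D(p_b-p_{b'}+\xi-\eta)}-\frac{\delta_{bb'}}{\xi-\eta}\right),$$
and we define
$$Y^\pm_{II'}=(\pm i)^{m+n+1}\,e^{\pm i(p_{b'}-p_b)x_a}\,\frac{\Gamma(m+1+\beta_{ab})}{\Gamma(\beta_{ab'}-n)}\,\hat W_{I'I}. \tag{9}$$
By Stirling's formula, each entry of $Y^\pm$ is bounded in the strip by $|\beta|$ times a polynomial in $|\beta|$.

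### The lattice near an endpoint

Define the sampling operator $(Ef)(x)=\sum_be^{ip_bx}f_b(x)$, where $x$ runs over the sites. Put $G=E^*E$ and $V=G-1$. Equation (2) says that $X=E\mathbf HE^*$, so
$$\Delta=\det(1+\nu\mathbf HG).$$
We first show that, on smooth functions, $V$ is concentrated near the endpoints. Let $\varrho(x)$ be the distance to the nearest endpoint, and let
$$\|f\|_{k,n}^2=\sum_{j\le k}\int(1+\varrho)^{-2n}\varrho^{2j}|f^{(j)}|^2dx,$$
with derivatives taken away from the endpoints. Fix an integer $M\ge1$. Let $\mathcal K\subset\mathcal W$ be the spaces with norms $\|\cdot\|_{4M,0}$ and $\|\cdot\|_{4M,M}$. Let $\mathcal W'\subset\mathcal K'$ be their duals under the bilinear pairing $\langle f,g\rangle=\sum_b\int f_bg_b$.

We fix two smooth cutoffs $\chi,\psi$, functions of $\varrho/L$ supported in $\varrho\le\delta L/8$. We take $\chi=1$ near $\varrho=0$ and $\psi=1$ near $\operatorname{supp}\chi$.

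**Lemma 3.** *The maps $E:\mathcal K\to\ell^2$, $\mathbf H:\mathcal K'\to\mathcal K$ and $V:\mathcal W\to\mathcal W'$ are uniformly bounded. The norm of $(1-\chi)V:\mathcal W\to\mathcal W'$ and the trace norm of $\mathbf H(1-\chi)V$ on $\mathcal K$ are $O(L^{-2M})$. The same holds on the lines, with $\mathbf H_0$. Only the lower bounds in (H) are needed.*

*Proof.* The bound on $E$ is Sobolev's inequality on intervals of length $\frac12$ centered at the sites. For $x\in A$ and $y\notin A$ we have
$$\varrho(x)^j\varrho(y)^l\,|\partial_x^j\partial_y^lH(x,y)|\le \frac{C_{jl}}{\varrho(x)+\varrho(y)} .$$
Hilbert's inequality then bounds $\mathbf H$, with any number of derivatives on either side.

By Poisson summation,
$$\langle f,Vg\rangle=\sum_{b,b',j}(-1)^j\int f_b\,g_{b'}\,e^{i(p_{b'}-p_b+2\pi j)x}dx,$$
where the terms with $b=b'$ and $j=0$ are omitted. All remaining frequencies are at least $\delta$ in modulus. Split the integrand smoothly at $\varrho\approx1$. On the inner part use the bound on $E$, and on the outer part integrate by parts $4M$ times. This gives
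$$|\langle f,Vg\rangle|\le C\|f\|_{4M,2M}\,\|g\|_{4M,2M},$$
which proves the claims about $V$ and $(1-\chi)V$.

Finally, split $1-\chi$ into dyadic pieces supported where $\varrho\approx2^jL$. The corresponding piece of $V$ has norm $O((2^jL)^{-4M})$ from $\mathcal K$ to $\mathcal K'$. After rescaling, the Sobolev embedding that loses two derivatives on its support has uniformly bounded trace norm, and $\mathbf H$ absorbs this loss. Summing over $j$ completes the proof. $\square$

We write $\tilde O(L^{-n})$ for a quantity bounded by $C_Me^{c|\beta|}L^{-n}$, where **$c$ does not depend on $M$**.

On each line, $X_0=E\mathbf H_0E^*$ is the operator $i[Q,P]$ for half of an infinite chain. Hence
$$(1+\nu\mathbf H_0G)^{-1}=1-\nu\mathbf H_0E^*(1+\nu X_0)^{-1}E=\tilde O(1)\quad\text{on }\mathcal K, \tag{10}$$
and the same formula holds on the ring. Using $1+\nu\mathbf H_0G=(1+\nu\mathbf H_0)(1+\mathbf R_0V)$, we define
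$$\tilde{\mathbf R}=(1+\nu\mathbf H_0G)^{-1}\nu\mathbf H_0,\qquad T=V(1+\mathbf R_0V)^{-1}=V-V\tilde{\mathbf R}V .$$
By Lemma 3, $T:\mathcal W\to\mathcal W'$ is $\tilde O(1)$. The functions $e_I^\pm$ belong to $\mathcal W$ for $0\le m<M$, and the matrix elements of $T$ between them do not depend on $M$. Duality determines them exactly.

**Lemma 4.** *For $\beta\ne0$ we have $\langle e_I^+,Te_{I'}^+\rangle=\langle e_I^-,Te_{I'}^-\rangle=0$ and*
$$\tau_{I'}\langle e_I^-,Te_{I'}^+\rangle=Y^+_{II'},\qquad \tau_{I'}\langle e_{I'}^+,Te_I^-\rangle=Y^-_{II'} .$$

*Proof.* Fix $\beta$ and a line $a$. Conjugation by $\operatorname{diag}(e^{ip_bx_a})$ accounts for the phases in Eq. (9), so we may take $x_a=0$. We expand the kernel of $\mathcal R=\nu X_0(1+\nu X_0)^{-1}$ in two ways, for large sites $\xi,\xi'$ of comparable modulus.

First, $\mathcal R=E\tilde{\mathbf R}E^*$ and $\tilde{\mathbf R}=\mathbf R_0-\mathbf R_0T\mathbf R_0$. By Eq. (4), each component of $\mathbf R_0$ is a symmetric kernel satisfying
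$$R_0(\xi,\eta)=\tau\sum_{m<M}\bigl[e^+_{-m-1}(\xi)e_m^-(\eta)-e^-_{-m-1}(\xi)e_m^+(\eta)\bigr]+(\eta/\xi)^MR_0(\xi,\eta).$$
By homogeneity, the last term has $\mathcal W$-norm $O(|\xi|^{-M-1/2})$ as a function of $\eta$. Since $M$ is arbitrary, $\mathcal R-E\mathbf R_0E^*$ has a complete asymptotic expansion with terms
$$-\varepsilon\varepsilon'\,\tau_I\tau_{I'}\,\langle e_I^{\varepsilon},Te_{I'}^{\varepsilon'}\rangle\;e^{ip_b\xi-ip_{b'}\xi'}\,e^{-\varepsilon}_{-m-1}(\xi)\,e^{-\varepsilon'}_{-n-1}(\xi'),\qquad\varepsilon,\varepsilon'=\pm . \tag{11}$$

Second, in momentum space $X_0$ becomes $\epsilon_a\,i[\Pi_+,1_K]$ on the circle of length $2\pi$. Thus
$$\mathcal R(\xi,\xi')=\frac1{2\pi}\iint e^{ip\xi-ip'\xi'}\hat R(p,p')\,dp\,dp',$$
where $\hat R$ is given by Lemma 2. Insert a smooth partition of unity. If $p$ or $p'$ stays away from the Fermi points, integration by parts in that variable gives rapid decay. Near $(p_b,p_{b'})$, the kernel $\hat R$ is $\delta_{bb'}R_0$ plus the series (6) with $\hat W$ in place of $W$.

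The operator $H_0$, and hence $R_0$, is invariant under the Fourier transform. The cutoffs convolve $R_0$ with Schwartz functions of integral one and vanishing higher moments. This part therefore reproduces $E\mathbf R_0E^*$ up to rapidly decaying terms.

The series may be transformed term by term, because its Taylor remainders are as smooth as we wish in at least one variable. For $\xi\neq0$ the required transforms are
$$\int e^{iq\xi}e_m^-(q)\,dq=-2i^m\sin\tfrac{\pi\beta_{ab}}2\;\Gamma(m+1+\beta_{ab})\;e^+_{-m-1}(\xi),$$
$$\int e^{iq\xi}e_m^+(q)\,dq=2i^{m+1}\cos\tfrac{\pi\beta_{ab}}2\;\Gamma(m+1-\beta_{ab})\;e^-_{-m-1}(\xi).$$

The coefficients in Eq. (11) are unique. Indeed, any one of them can be isolated by summing against $e^{-ip_b\xi+ip_{b'}\xi'}\varphi(\xi/t,\xi'/t)$, for a suitable test function $\varphi$, and letting $t\to\infty$. Since the series contains no terms $e^+\otimes e^+$ or $e^-\otimes e^-$, the first claim follows. The term $\tau_{I'}\hat W_{I'I}\,e_I^-\otimes e_{I'}^+$ gives
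$$\tau_I\langle e_I^-,Te_{I'}^+\rangle=(-1)^n\,i^{m+n+1}\,\frac{\sin\pi\beta_{ab}}\pi\,\Gamma(m+1+\beta_{ab})\,\Gamma(n+1-\beta_{ab'})\,\hat W_{I'I}.$$
Multiplying by $\tau_{I'}/\tau_I=\sin\pi\beta_{ab'}/\sin\pi\beta_{ab}$ and using the reflection formula yields $Y^+$. The transposed term differs by the factor $(-1)^{m+n+1}$, and yields $Y^-$. $\square$

### The determinant to all orders

We need one known asymptotic result, the Fisher–Hartwig theorem for jump singularities [14]. For fixed $\beta$ with $|\operatorname{Re}\beta|<\frac12$ and fixed arcs $K$ of total length $|K|$, the $L'\times L'$ Toeplitz determinant with symbol $e^{2\pi i\beta1_K}$ is asymptotic, as $L'\to\infty$, to
$$e^{i\beta|K|L'}\,L'^{\,-2s\beta^2}\,\bigl[G_{\rm B}(1+\beta)G_{\rm B}(1-\beta)\bigr]^{2s}\prod_b\hat\ell_b^{\,-\beta^2}. \tag{12}$$

**Theorem 1.** *Let $0<\theta<\frac12$, $C_0>0$ and $d>0$. Truncate $W$ and $Y^\pm$ to $0\le m,n<M$. If $M$ is large enough, then*
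$$\Delta(\beta)=e^{\Lambda(\beta)}\det(1+WY^+)\det(1+WY^-)\,\bigl(1+O(L^{-d})\bigr), \tag{13}$$
*uniformly under (H) and for $\beta$ in $\mathcal D=\{|\operatorname{Re}\beta|\le\theta,\ |\operatorname{Im}\beta|\le C_0\log L\}$.*

*Proof.* On $\mathcal D$ we have $e^{c|\beta|}=O(L^{cC_0})$. It therefore suffices to obtain a relative error $\tilde O(L^{1-M})$.

*Step 1: localization.* Put $V_\chi=\chi V$, $G_\chi=1+V_\chi$ and
$$\Delta_\chi=\det(1+\nu\mathbf HG_\chi),\qquad T_\chi=V_\chi(1+\mathbf R_0V_\chi)^{-1}.$$
Lemma 3, Eq. (10) and a Neumann series show that, on $\mathcal D$,
$$\Delta_\chi=\Delta\,\bigl(1+\tilde O(L^{-2M})\bigr),\qquad\|T_\chi-T\|_{\mathcal W\to\mathcal W'}=\tilde O(L^{-2M}). \tag{14}$$

*Step 2: an exact factorization.* Let $Z=\psi(\mathbf R-\mathbf R_0)\psi$, which is trace class by Eqs. (6) and (7). We claim that for small $\beta$
$$\Delta_\chi=B(\beta)^r\,\det(1+ZT_\chi)\prod_a\ell_a^{-2s\beta^2}, \tag{15}$$
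where $B$ depends only on $\beta$, the Fermi points and the cutoffs.

Call a quantity *local* if it is a product over $a$ of factors depending only on these data and on $\epsilon_a$. Each sign occurs $r$ times, so every local quantity has the form $B^r$. The phases $e^{ip_bx_a}$ do not affect locality, since they can be removed by conjugation at each endpoint.

Regard $\mathbf H_1=\psi\mathbf H_0\psi$ as an operator on the ring, and let $\mathbf R_1=\nu\mathbf H_1(1+\nu\mathbf H_1)^{-1}$. The kernel of $\mathbf H-\mathbf H_1$ is smooth up to the boundary on each product of two blocks or gaps. It is therefore trace class from $\mathcal K'$ to $\mathcal K$. From $1+\nu\mathbf HG_\chi=(1+\nu\mathbf H)(1+\mathbf RV_\chi)$ and its analogue for $\mathbf H_1$ we get
$$\frac{\Delta_\chi}{\det(1+\nu\mathbf H_1G_\chi)}=\det\bigl[(1+\nu\mathbf H_1)^{-1}(1+\nu\mathbf H)\bigr]\;\det\bigl[(1+\mathbf RV_\chi)(1+\mathbf R_1V_\chi)^{-1}\bigr].$$
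The denominator on the left is local.

The last factor involves the kernels only on $\operatorname{supp}\chi$, so it can be computed on the lines. Let $Z_1=Z-\psi(\mathbf R-\mathbf R_1)\psi=\psi(\mathbf R_1-\mathbf R_0)\psi$. The identity
$$1+(\mathbf R_0+Z)V_\chi=(1+ZT_\chi)(1+\mathbf R_0V_\chi)$$
shows that this factor is $\det(1+ZT_\chi)/\det(1+Z_1T_\chi)$. Its denominator is again local.

Applying $\nu\partial_\nu$ to the logarithm of the remaining factor gives $\operatorname{tr}(\mathbf R-\mathbf R_1)$. This is the limit as $\varepsilon\to0$ of the integral of the diagonal over $\varrho>\varepsilon$. The diagonal of the kernel (4) is $\pi^{-1}\tan(\pi\beta)\,\sigma\,(\log\phi)'$, so $\mathbf R$ contributes
$$\frac{4s\beta\tan\pi\beta}\pi\sum_a\log\frac\varepsilon{\ell_a}+o(1).$$
The terms in $\log\varepsilon$ and the contribution of $\mathbf R_1$ produce a local factor. Integrating against $d\nu/\nu=\pi\cot(\pi\beta)\,d\beta$ proves Eq. (15).

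*Step 3: the local factor.* Keep the Fermi points and the cutoffs fixed. Apply Eq. (15) to one block of $L'$ sites in a ring of $N'$ sites. We take $N'$ to be an odd multiple of $N$, so that the same Fermi points are allowed. Let $N'\to\infty$ and then $L'\to\infty$.

By Eq. (7) with $L'$ in place of $L$, $\det(1+ZT_\chi)\to1$ uniformly on $\mathcal D$ for this system. Hence $B$ continues analytically to $\mathcal D$, and Eq. (15) holds throughout $\mathcal D$ for the original configuration as well.

The estimate (14) is uniform in $L'$ and $N'$ by Lemma 3. As $N'\to\infty$, the single-block determinant $\Delta$ tends to the product of the Toeplitz determinants with symbols $e^{\pm2\pi i\beta1_K}$. Equation (12), applied at each fixed $\beta$, now gives
$$B^r\prod_a\ell_a^{-2s\beta^2}=e^{\Lambda}\bigl(1+\tilde O(L^{-2M})\bigr).$$

*Step 4: reduction to finite rank.* Let $Z_M$ be the series (6) restricted to $m,n<M$, without cutoffs. Direct integration gives
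$$\|(1-\psi)e_m^\pm\|_{\mathcal W}=\tilde O(L^{m+1-M})\quad(m<M),$$
$$\|\psi e_m^\pm\|_{\mathcal W}=m^{4M}(\delta L/8)^m\,\tilde O(L^{1-M})\quad(m\ge M).$$
By Eqs. (7) and (14), $ZT_\chi-Z_MT$ thus has trace norm $\tilde O(L^{1-M})$ on $\mathcal W$.

By Lemma 4, $Z_MT$ acts on the span of the $e_I^+$ by the matrix $\tau WY^+\tau^{-1}$, where $\tau=\operatorname{diag}(\tau_I)$ is a scalar times a sign matrix. On the span of the $e_I^-$ it acts by the transpose of $Y^-W$. Hence
$$\det(1+Z_MT)=\det(1+WY^+)\det(1+WY^-).$$
By Eqs. (8) and (9), the norms of these two matrices on $\mathcal D$ are at most $L^{2\theta-1}$ times a power of $\log L$, and so tend to zero. It follows that $(1+Z_MT)^{-1}=\tilde O(1)$. Therefore $\det(1+ZT_\chi)=\det(1+Z_MT)\bigl(1+\tilde O(L^{1-M})\bigr)$, which completes the proof. $\square$

### Multi-block entanglement entropy: the general case

With the truncated matrices of Theorem 1, define
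$$t_k(\beta)=\frac{(-1)^{k-1}}k\Bigl[\operatorname{tr}(WY^+)^k+\operatorname{tr}(WY^-)^k\Bigr].$$

**Theorem 2.** *Assume (H) and let $\alpha>0$. For every $d>0$ and all sufficiently large $M$,*
$$S_\alpha=b_\alpha\Omega+rs\,c_\alpha+\sum_{k=1}^M\mathcal L_\alpha[t_k]+O(L^{-d}). \tag{16}$$
*In particular, $S_\alpha=b_\alpha\Omega+rs\,c_\alpha+O(L^{-2})$ for $0<\alpha\le1$. For $\alpha>1$,*
$$S_\alpha=b_\alpha\Omega+rs\,c_\alpha+S^{\rm osc}_\alpha+O\bigl(L^{-\min(2,4/\alpha)}\bigr),$$
*where*
$$S^{\rm osc}_\alpha=\frac2{1-\alpha}\,\frac{\Gamma(\frac12+\frac1{2\alpha})^2}{\Gamma(\frac12-\frac1{2\alpha})^2}\sum\frac{(\ell_a\ell_{a'}\hat\ell_b\hat\ell_{b'})^{1-1/\alpha}}{D(x_a-x_{a'})^2\,\hat D(p_b-p_{b'})^2}\,\cos\bigl[(x_a-x_{a'})(p_b-p_{b'})\bigr]. \tag{17}$$
*The sum runs over all left ends $a,b$ and all right ends $a',b'$.*

*Proof.* Choose $\theta$ larger than all the $\beta_j$ occurring in $\mathcal L_\alpha$, and $C_0$ with $2\pi\alpha C_0>d+2$. Let $\mathsf p$ denote a polynomial in $|\beta|$, which may depend on $M$.

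Only entries with $a=a'$ and $b=b'$ contribute to $t_1$. Those with $m=n=0$ cancel between $Y^+$ and $Y^-$. Thus $t_1$ is a polynomial in $\beta$ with coefficients $O(L^{-2})$ and no constant term. At $\beta=0$ the relevant entries of $W$ and $\hat W$ do not depend on $(a,b)$. The linear term is then proportional to $\sum_{a,b}\beta_{ab}=0$.

Each term of $t_k$ follows a closed path of endpoints. By Eq. (8), a step $a\to a'$ costs $L^{-1}$, with an extra factor of at most $L^{2|\operatorname{Re}\beta|}$ when $\epsilon_a\ne\epsilon_{a'}$. The number of such sign changes is even. We conclude that
$$|t_1|\le|\beta|^2\mathsf p\,L^{-2},\qquad|t_k|\le|\beta|^2\mathsf p\,L^{-k+4|\operatorname{Re}\beta|\lfloor k/2\rfloor}\quad(2\le k\le M). \tag{18}$$

Let $F=\log\Delta-\Lambda-\sum_{k\le M}t_k$. By Theorem 1 and the norm bound in its Step 4, $F=O(L^{-d})$ on $\mathcal D$ for large $M$. Since $F$ is analytic and has a double zero at the origin, Schwarz's lemma improves this to $O(L^{-d}\min(1,|\beta|^2))$. This absorbs the singularity of the weight of $\mathcal L_1$ at $\kappa=0$.

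Under (H), either $A$ or its complement has at most $2L$ sites. Hence $0\le\log\Delta(i\kappa)\le4\pi\kappa L$, and $|F(i\kappa)|\le\mathsf p\,L$ for all $\kappa>0$. The weight decays like $e^{-2\pi\alpha\kappa}$, so the range $\kappa>C_0\log L$ contributes $O(L^{-d})$. Thus $\mathcal L_\alpha[F]=O(L^{-d})$, and Lemma 1 gives Eq. (16).

By Eq. (18), the integral part of every $\mathcal L_\alpha[t_k]$ is $O(L^{-2})$. This settles the case $\alpha\le1$.

For $\alpha>1$ we have $4\beta_j=2-2(2j-1)/\alpha$. All the values $t_k(\beta_j)$ are then $O(L^{-\min(2,4/\alpha)})$, except for the terms of $t_2(\beta_1)$ of order $L^{-2+4\beta_1}$. These have all Taylor indices equal to zero, and follow a path
$$(a,b)\to(a',b)\to(a',b')\to(a,b')\to(a,b)$$
with $a,b$ left ends and $a',b'$ right ends. By Eqs. (5) and (9), the product of the four entries is
$$-\frac{\Gamma(1-\beta_1)^2}{\Gamma(\beta_1)^2}\,\frac{(\ell_a\ell_{a'}\hat\ell_b\hat\ell_{b'})^{2\beta_1}}{D(x_a-x_{a'})^2\,\hat D(p_b-p_{b'})^2}\;e^{\pm i(x_a-x_{a'})(p_b-p_{b'})}.$$
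Each path occurs twice in $\operatorname{tr}(WY^\pm)^2$, starting from $(a,b)$ or from $(a',b')$. Adding the two signs gives Eq. (17). $\square$

Taking $L=N$ proves the conjecture (1) with error $O(N^{-\min(2,2/\alpha)})$. The formulas for the mutual and $r$-partite information deduced from it in Ref. [6] hold with the same error. For $\alpha>1$ the exponent is optimal. Indeed, if all block and gap lengths are fixed rational fractions of $N$, every cosine in Eq. (17) equals one along an arithmetic progression of sizes.

Since the bounds are uniform in $N$, we may also let $N\to\infty$ first. Theorem 2 therefore holds for the infinite chain, with $D(x)=x$. This proves the entropy formula proposed in Ref. [5] for states consisting of finitely many Fermi seas. For $r=s=1$, Eq. (17) becomes the leading correction of Calabrese and Essler [11].

Equation (17) also explains the amplitudes fitted in Ref. [6]. Their Fig. 2(b) concerns $\alpha=3$, three equally spaced blocks of $N/12$ sites, and one block of $N/12$ modes. In this case
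$$S_3^{\rm osc}=-\frac{3\,\Gamma(2/3)^2}{4\,\Gamma(1/3)^2}\Bigl(\frac{2\pi}{9N\sin(\pi/12)}\Bigr)^{2/3}\sum_{j=1,3,5}\frac{\cos(j\pi N/72)}{\sin^2(j\pi/12)} .$$
The three coefficients of $N^{-2/3}$ are approximately $-5.543$, $-0.7426$ and $-0.3980$. The published fit gives $-5.54238$, $-0.742586$ and $-0.39794$.

We turn finally to the configurations of largest entropy. Let $\gamma_x$ and $\gamma_p$ be the fractions of sites in $A$ and of modes in $K$. Related extremal problems for point charges on a circle have been studied by Dubinin [18].

**Theorem 3.** *For all $r$ and $s$,*
$$\Omega\le rs\log\frac{2N\sin(\pi\gamma_x)\sin(\pi\gamma_p)}{\pi rs}.$$
*Equality holds if and only if both $A$ and $K$ consist of equal, equally spaced blocks.*

*Proof.* Write the blocks of $A$ as $(U_j,V_j)$ in increasing order, and let
$$h(x)=-\prod_j\frac{D(x-V_j)}{D(x-U_j)} .$$
This function is meromorphic, $N$-periodic and positive exactly on $A$. It tends to $-e^{\pm i\pi\gamma_x}$ as $x\to\pm i\infty$. Its residue at a left end is $\ell_a$, and the residue of $1/h$ at a right end is $-\ell_a$. Integrating $h$ and $1/h$ around a period strip gives
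$$\sum_{\epsilon_a=1}\ell_a=\sum_{\epsilon_a=-1}\ell_a=\frac N\pi\sin\pi\gamma_x .$$
By the arithmetic–geometric mean inequality,
$$\sum_a\log\ell_a\le2r\log\frac{N\sin\pi\gamma_x}{\pi r},$$
with equality exactly when all the $\ell_a$ have a common value $\ell$. This is the case for the symmetric configuration.

Conversely, suppose that all $\ell_a=\ell$ and $r\ge2$. The periodic function $(\ell h'+1+h^2)/h$ then has removable singularities at all zeros and poles of $h$, and it is bounded at $\pm i\infty$. It is therefore constant, so $h$ solves an autonomous Riccati equation. Since $h(V_1)=h(V_2)=0$, uniqueness of solutions shows that $h$ has period $V_2-V_1$. Thus the blocks are equal and equally spaced. The same argument applies to $K$, and adding the two bounds proves the theorem. $\square$

Together with Theorem 2, this shows that for fixed $r,s,\gamma_x,\gamma_p$ any fixed nonsymmetric shape has strictly smaller entropy than the symmetric one when $N$ is large.

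## Discussion

We have proved the multi-block formula of Carrasco *et al.* for every $\alpha>0$, established the error bound suggested by their data, and identified the maximizing configurations for any numbers of blocks. Their formula is the first term of the expansion (16). All further terms are built from the Taylor coefficients $W$ and $\hat W$ of one elementary kernel, evaluated in position and in momentum space.

Our constants depend on $\delta$, so the results do not cover blocks that merge or shrink relative to the others. That regime is the one relevant to minimizing the entropy. We have also not treated the determinant conjecture of Ref. [5] for general piecewise smooth symbols, since our argument uses the fact that $Q$ is a projection. Finally, the entropy of disjoint blocks of spins differs from the fermionic one because of Jordan–Wigner strings, and would require a separate analysis.

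## References

1. I. Peschel, *J. Phys. A* **36**, L205 (2003); G. Vidal, J. I. Latorre, E. Rico and A. Kitaev, *Phys. Rev. Lett.* **90**, 227902 (2003).
2. B.-Q. Jin and V. E. Korepin, *J. Stat. Phys.* **116**, 79 (2004).
3. H. Casini, C. D. Fosco and M. Huerta, *J. Stat. Mech.* P07007 (2005); H. Casini and M. Huerta, *Class. Quantum Grav.* **26**, 185005 (2009).
4. R. Longo and F. Xu, *Adv. Math.* **337**, 139 (2018).
5. F. Ares, J. G. Esteve and F. Falceto, *Phys. Rev. A* **90**, 062321 (2014).
6. J. A. Carrasco, F. Finkel, A. González-López and P. Tempesta, arXiv:1701.05355 (2017).
7. C. H. Lee, P. Ye and X.-L. Qi, *J. Stat. Mech.* P10023 (2014).
8. H. J. Landau and H. Widom, *J. Math. Anal. Appl.* **77**, 469 (1980); H. Leschke, A. V. Sobolev and W. Spitzer, *Phys. Rev. Lett.* **112**, 160403 (2014).
9. L. Brightmore, G. P. Gehér, A. R. Its, V. E. Korepin, F. Mezzadri, M. Y. Mo and J. A. Virtanen, arXiv:1912.08658 (2019).
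10. E. Bettelheim, A. Banerjee, M. B. Plenio and S. F. Huelga, arXiv:2108.06124 (2021).
11. P. Calabrese and F. H. L. Essler, *J. Stat. Mech.* P08029 (2010).
12. D. A. Ivanov, A. G. Abanov and V. V. Cheianov, arXiv:1112.2530 (2011); R. Süsstrunk and D. A. Ivanov, arXiv:1208.5845 (2012); N. G. Jones, arXiv:2202.11728 (2022).
13. M. Tierz, arXiv:2604.05356 (2026).
14. E. L. Basor, *Indiana Univ. Math. J.* **28**, 975 (1979); see also P. Deift, A. Its and I. Krasovsky, *Ann. of Math.* **174**, 1243 (2011).
15. O. Kenneth and I. Klich, *Phys. Rev. Lett.* **97**, 160401 (2006).
16. I. Klich and L. Levitov, *Phys. Rev. Lett.* **102**, 100502 (2009).
17. I. Gohberg and N. Krupnik, *One-Dimensional Linear Singular Integral Equations* (Birkhäuser, 1992).
18. V. N. Dubinin, *Probl. Anal. Issues Anal.* **8(26)**, no. 3, 38 (2019).
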